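\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mc}{mc}

\begin{document}
\title{A Characterization of Asymptotically Optimal One- and Two-Sample Kernel Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonparametric one- or two-sample test is universally optimal if, at a fixed level, it has the best type-II error exponent against every alternative. Zhu, Chen, Chen, and Yang gave a sufficient condition for this property and applied it to quadratic-time Maximum Mean Discrepancy (MMD) tests on locally compact Polish spaces. We give a necessary and sufficient condition, valid for all tests on any measurable space. It implies that the MMD test with a bounded measurable kernel is optimal exactly when the kernel is characteristic. The permutation test is optimal exactly when the kernel is bounded and characteristic and the number of permutations diverges. We then classify tests based on weighted sums of kernel values. In particular, an incomplete U-statistic on a regular graph is optimal if and only if the largest cut contains asymptotically half of the edges. Thus the block test is optimal as soon as its block size diverges, whereas the linear-time and cross-MMD tests are not. Any superlinear number of kernel evaluations suffices for optimality, and for some kernels no adaptive test achieves it with linearly many. An application to the Kernel Stein Discrepancy (KSD) is included.
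\end{abstract}

\section{Introduction}
In one-sample testing, a sample $y^m$ from an unknown distribution $Q$ is compared with a given distribution $P$. In two-sample testing, $P$ is also unknown and is observed through a sample $x^n$. Both problems ask whether $P=Q$. For a finite alphabet, Hoeffding \cite{Hoeffding} found a single one-sample test whose type-II error probability decays at the best exponential rate for every $Q$.

Zhu, Chen, Chen, and Yang \cite{Zhu} established this universal optimality for the MMD tests of \cite{Gretton}, and identified the optimal two-sample exponent. Their main results \cite[Theorems 5, 6, and 9]{Zhu} assume a locally compact Polish space and a bounded continuous characteristic kernel. They concern the full quadratic-time statistic with a distribution-free threshold. The proofs use Sanov's theorem and require the MMD to metrize weak convergence. It has since been shown that these assumptions on the kernel do not always guarantee metrization \cite{SimonGabriel}.

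Three questions are left open in \cite[Sections V-D and VIII]{Zhu}. Can local compactness be removed? Is optimality preserved when the threshold is obtained by resampling? Are cheaper tests, such as the linear-time tests \cite{Gretton,Liu} and the block test \cite{Zaremba}, optimal? The last question is now relevant to a large family of statistics that sum the kernel over a chosen set of pairs \cite{Schrab,Shekhar,Miglioli}. These have been compared through variances, limit laws, and separation rates \cite{Schrab,Miglioli,Domingo}. Such quantities do not determine an error exponent.

\subsection{Contributions}
We answer the three questions with conditions that are both necessary and sufficient. The starting point is Theorem~\ref{thm:iff}. It says that a test is optimal exactly when it is superexponentially unlikely to accept while the two empirical means of a bounded function differ by a fixed amount. It suffices to check this on any family of functions that separates distributions.

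For the plug-in MMD test, this removes every topological assumption (Theorem~\ref{thm:mmd}). An optimal kernel test exists on every space that admits a consistent test, and hence on every Polish space. For the permutation test we determine the kernels and the numbers of permutations that give optimality (Theorem~\ref{thm:perm}).

Our principal result on kernel tests, Theorem~\ref{thm:design}, treats arbitrary weight matrices $W$. We define a number $b(W)$ that depends on neither the kernel nor the distributions. For a class of characteristic kernels that includes all continuous translation-invariant ones, the test is optimal if and only if $b(W)\to0$. Otherwise it loses exponent against every mutually absolutely continuous alternative with finite optimal exponent. The class of kernels cannot be enlarged in general, but for regular graphs we obtain a maximum-cut criterion that holds for all bounded characteristic kernels. Theorem~\ref{thm:cost} then lowers the cost of optimal testing from quadratic to any superlinear order, and shows that linear order is not enough in general.

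\subsection{Paper Organization}
Section~\ref{sec:problem} states the problems, and Section~\ref{sec:iff} proves the general condition. Section~\ref{sec:kernels} introduces the kernel statistics. Sections~\ref{sec:full} and \ref{sec:weighted} classify the corresponding tests. Section~\ref{sec:ksd} treats the KSD, and Section~\ref{sec:conclusion} concludes.

Logarithms are natural. We write $Pf=\int f\,dP$, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence. Limits are taken as $m\to\infty$.

\section{Problem Statement}\label{sec:problem}
\subsection{One- and Two-Sample Testing}
Let $(\mathcal X,\mathcal B)$ be a measurable space with $\mathcal B\ne\{\varnothing,\mathcal X\}$. In the two-sample problem, $x^n$ and $y^m$ are independent i.i.d.\ samples from $P$ and $Q$, with empirical measures $\hat P$ and $\hat Q$. We assume $n=n(m)$ and $m/n\to\rho\in[0,\infty)$; exchanging the samples covers $\rho=\infty$. Put
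\[
N=n+m,\qquad s=1/n+1/m,\qquad \Delta f=\hat Qf-\hat Pf .
\]
In the one-sample problem $P$ is fixed and $x^n$ is absent, and we set $\hat P=P$, $\rho=0$, $N=m$, and $s=1/m$. A \emph{pair} means any $(P,Q)$ in the two-sample problem, and any $(P,Q)$ with the given $P$ in the one-sample problem.

A test may use a random seed independent of the data. Let $\PP_{P,Q}$ be the joint law of data and seed, and let $\Omega_0(m)$ be the event that the test accepts $H_0:P=Q$. Write $\beta_m(P,Q)=\PP_{P,Q}(\Omega_0(m))$. Fix $\alpha\in(0,1)$. The test has \emph{level} $\alpha$ if $\beta_m(P,P)\ge1-\alpha$ for all $m$ and all pairs $(P,P)$. It has \emph{asymptotic level} $\alpha$ if $\liminf\beta_m(P,P)\ge1-\alpha$ for each such pair.

\subsection{Optimality Criterion}
For a pair $(P,Q)$ define
\[
I(R,R')=\rho^{-1}D(R\|P)+D(R'\|Q),\qquad D_\rho(P,Q)=\inf_R I(R,R).
\]
When $\rho=0$, the first term is $0$ for $R=P$ and $\infty$ otherwise, so $D_0(P,Q)=D(P\|Q)$. For $\rho>0$, $D_\rho$ is the exponent of \cite[Theorem 9]{Zhu}, normalized by $m$ instead of $N$. It is the R\'enyi divergence of order $c=1/(1+\rho)$. When finite, the infimum is attained at $dR\propto(dP)^c(dQ)^{1-c}$ \cite[Theorem 30]{vanErven}. It is positive whenever $P\ne Q$.

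The following converse is essentially \cite[Theorem 10]{Zhu}. We include the proof to show that it needs no topology.

\begin{lemma}\label{lem:converse}
Every test of asymptotic level $\alpha$ satisfies $\limsup-\frac1m\log\beta_m(P,Q)\le D_\rho(P,Q)$.
\end{lemma}
\begin{IEEEproof}
Let $I(R,R)<\infty$ and $\Lambda=\log(d\PP_{R,R}/d\PP_{P,Q})$. Under $\PP_{R,R}$, the law of large numbers gives $\Lambda/m\to I(R,R)$ in probability. Hence, for every $\epsilon>0$,
\[
\beta_m(P,Q)\ge\EE_{R,R}\big[1_{\Omega_0(m)}e^{-\Lambda}\big]\ge e^{-m(I(R,R)+\epsilon)}(1-\alpha-o(1)).
\]
Now take the infimum over $R$.
\end{IEEEproof}

\begin{definition}
A test is \emph{optimal} if it has asymptotic level $\alpha$ and
\begin{equation}\label{eq:opt}
\lim-\tfrac1m\log\beta_m(P,Q)=D_\rho(P,Q)
\end{equation}
for every pair with $D_\rho(P,Q)<\infty$.
\end{definition}

Apart from \cite{Zhu}, the closest results are the following.
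\begin{itemize}
\item Tusn\'ady \cite{Tusnady} obtained optimal exponents on continuous spaces from suitable finite partitions. Zeitouni and Gutman \cite{Zeitouni} obtained a smoothed form of optimality. Neither work concerns kernel statistics.
\item For finite alphabets, \cite{Grootveld} gives optimal divergence tests and a strong converse, and \cite{Harsha} gives second-order expansions.
\item Ramdas \cite{Ramdas} uses bounded measurable characteristic kernels on general spaces to attain the optimal growth rate of a betting test and the optimal Bahadur slope. These are different criteria. The type-II exponents in that work are for finite alphabets.
\end{itemize}

\section{A Necessary and Sufficient Condition for Universal Hypothesis Testing}\label{sec:iff}
Call events $E_m$ \emph{negligible} if $\frac1m\log\PP_{P,Q}(E_m)\to-\infty$ for every pair. A test \emph{controls} a bounded measurable function $f$ if the events
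\[
\Omega_0(m)\cap\{|\Delta f|>\epsilon\}
\]
are negligible for every $\epsilon>0$. A family $\mathcal F$ of bounded measurable functions is \emph{separating} if, for every pair with $P\ne Q$, some $f\in\mathcal F$ has $Pf\ne Qf$.

\begin{theorem}\label{thm:iff}
For a test of asymptotic level $\alpha$, the following are equivalent:
\begin{enumerate}
\item[a)] the test is optimal;
\item[b)] it controls every bounded measurable function;
\item[c)] it controls every member of some separating family.
\end{enumerate}
In that case \eqref{eq:opt} also holds when $D_\rho(P,Q)=\infty$.
\end{theorem}

The proof uses two classical tools, exponential tilting \cite{Dembo} and the duality behind information projections \cite{Csiszar}.

\begin{IEEEproof}
\emph{a) implies b).} Fix a pair, a bounded $f$, and $t>0$. Put $\nu=(P+Q)/2$ and define probability measures
\[
dP'=Z_1^{-1}e^{-\rho tf}d\nu,\qquad dQ'=Z_2^{-1}e^{tf}d\nu .
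\]
Suppose first that $\rho>0$. For every $R$,
\[
\rho^{-1}D(R\|P')+D(R\|Q')=(1+\rho^{-1})D(R\|\nu)+\rho^{-1}\log Z_1+\log Z_2 .
\]
Thus $D_\rho(P',Q')=\rho^{-1}\log Z_1+\log Z_2<\infty$. Uniformly over the data,
\[
\frac{d\PP_{\nu,\nu}}{d\PP_{P',Q'}}=\exp\{mD_\rho(P',Q')-mt\,\Delta f+o(m)\}.
\]
Since $\PP_{P,Q}\le2^N\PP_{\nu,\nu}$, optimality at $(P',Q')$ gives
\[
\PP_{P,Q}(\Omega_0(m),\ \Delta f>\epsilon)\le2^Ne^{-mt\epsilon+o(m)}.
\]
Here $N=O(m)$ and $t$ is arbitrary. Applying this to $f$ and $-f$ proves b).

If $\rho=0$, use the pair $(P,Q')$. Its exponent $D(P\|\nu)-tPf+\log Z_2$ is finite and at least $\log Z_2-tPf$. Hence
\[
\PP_{P,Q}(\Omega_0(m),\ \hat Qf-Pf>\epsilon)\le2^mZ_2^me^{-mt(Pf+\epsilon)}\beta_m(P,Q')\le2^me^{-mt\epsilon+o(m)}.
\]
The events $\{|\hat Pf-Pf|>\epsilon\}$ are empty in the one-sample problem. In the two-sample problem they are negligible by Hoeffding's inequality, since $n/m\to\infty$. This proves b).

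\emph{b) implies c).} The indicator functions form a separating family.

\emph{c) implies a).} The test controls the linear span $\mathcal L$ of a separating family $\mathcal F$. Fix any pair and put
\[
J(f)=-\rho^{-1}\log Pe^{-\rho f}-\log Qe^f,
\]
where the first term means $Pf$ if $\rho=0$. For $f\in\mathcal L$,
\[
\PP_{P,Q}(|\Delta f|\le\epsilon)\le e^{m\epsilon}\,\EE_{P,Q}\,e^{m\Delta f}=e^{-m(J(f)-\epsilon)+o(m)}.
\]
The rest of $\Omega_0(m)$ is negligible, so $\liminf-\frac1m\log\beta_m\ge V:=\sup_{\mathcal L}J$. By Lemma~\ref{lem:converse}, it remains to show that $D_\rho(P,Q)\le V$ when $V<\infty$.

Take $f_1,\dots,f_r\in\mathcal F$ and $\delta>0$. The function $J(\sum_j\theta_jf_j)-\delta\|\theta\|^2/2$ has a maximizer $\theta\in\mathbb R^r$. Comparison with $\theta=0$ gives $\delta\|\theta\|^2\le2V$. Let $f=\sum_j\theta_jf_j$, $dR\propto e^{-\rho f}dP$, and $dR'\propto e^fdQ$. Stationarity reads $Rf_j-R'f_j=\delta\theta_j$. Therefore
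\begin{equation}\label{eq:approx}
|Rf_j-R'f_j|\le\sqrt{2\delta V},\qquad I(R,R')=J(f)+R'f-Rf=J(f)-\delta\|\theta\|^2\le V .
\end{equation}
View $\mathcal C=\{I\le V\}$ as a set of densities in $L^1(P)\times L^1(Q)$. It is convex, norm closed by Fatou's lemma, and uniformly integrable. By the Dunford--Pettis theorem it is weakly compact. Its closed subsets $\{|Rf-R'f|\le\eta\}$, for $f\in\mathcal F$ and $\eta>0$, have the finite intersection property by \eqref{eq:approx}. Hence some $(R,R')\in\mathcal C$ has $Rf=R'f$ for all $f\in\mathcal F$. In the one-sample problem $R=P$, so in both problems $(R,R')$ is a pair. Separation gives $R=R'$, and $D_\rho(P,Q)\le V$.
\end{IEEEproof}

\begin{remark}
An optimal test is in particular consistent: $\beta_m(P,Q)\to0$ for every pair with $P\ne Q$.
\end{remark}

\section{Maximum Mean Discrepancy and Weighted Kernel Statistics}\label{sec:kernels}
\subsection{Maximum Mean Discrepancy}
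A \emph{kernel} is a real positive semidefinite function $k$ on $\mathcal X^2$ whose reproducing kernel Hilbert space $\mathcal H_k$ is separable and consists of measurable functions. Write $\phi(x)=k(x,\cdot)$ and $\mu_R=\int\phi\,dR$ when the integral exists. For a bounded kernel, $K$ denotes a bound on $k(x,x)$. Such a kernel is \emph{characteristic} if $\mathcal H_k$ is separating. In the one-sample problem this only requires $\mu_Q\ne\mu_P$ for all $Q\ne P$.

The empirical MMD is $T=\|\mu_{\hat Q}-\mu_{\hat P}\|$. It satisfies
\begin{equation}\label{eq:cs}
|\Delta f|\le\|f\|_{\mathcal H_k}T\qquad(f\in\mathcal H_k).
\end{equation}
Theorem~\ref{thm:iff} therefore has the following consequence.

\begin{lemma}\label{lem:T}
Let $k$ be bounded and characteristic. A test of asymptotic level $\alpha$ is optimal if the events $\Omega_0(m)\cap\{T>\epsilon\}$ are negligible for every $\epsilon>0$.
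\end{lemma}

\subsection{Weighted Statistics}
Let $k$ be bounded, let $z_1,\dots,z_N$ list all observations, and put $\xi_i=\phi(z_i)-\mu_P$. Define $\ell\in\mathbb R^N$ by $\ell_i=1/m$ on $y^m$ and $\ell_i=-1/n$ on $x^n$. Then $T=\|\sum_i\ell_i\xi_i\|$.

A \emph{design} is a nonzero real symmetric $N\times N$ matrix $W$ with zero diagonal. In the two-sample problem we also require zero row sums. Its statistic is
\[
U_W=\sum_{i,j}W_{ij}\ip{\xi_i}{\xi_j}.
\]
Zero row sums make the centering irrelevant, so in the two-sample problem $U_W=\sum_{i,j}W_{ij}k(z_i,z_j)$. The unbiased MMD and its linear-time, block, cross, and incomplete versions all have this form. Under $H_0$, $U_W$ has mean zero and variance at most $2K^2\|W\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. Accepting when
\begin{equation}\label{eq:cheb}
U_W\le K\sqrt{2/\alpha}\,\|W\|_F
\end{equation}
thus gives level $\alpha$.

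\begin{definition}
The \emph{imbalance} of a design is
\[
b(W)=\max\{|\ell^Tv|:\ v\in[-1,1]^N,\ v^TWv\le0\}.
\]
\end{definition}

It is the largest mean difference in bounded scalar data for which the weighted statistic is not positive.

\begin{definition}
A kernel has \emph{bounded features} if there is $\kappa<\infty$ such that, for every finite list $w_1,\dots,w_r\in\mathcal X$, some random vector $g\in\mathbb R^r$ satisfies
\[
\EE g_ig_j=k(w_i,w_j)\ \text{ for all }i,j,\qquad \EE\|g\|_\infty^2\le\kappa .
\]
\end{definition}

Every continuous translation-invariant kernel on $\mathbb R^d$ has bounded features, namely its random Fourier features \cite{Rahimi}. So do the Gaussian and Laplace kernels on a separable Hilbert space, because finitely many points span a Euclidean space.

The property is preserved when $\phi$ is replaced by $\phi-a$ for a fixed vector $a$. Indeed, extend the linear isometry $\phi(w_i)\mapsto g_i$ to $a$, sending the orthogonal component of $a$ to a multiple of an independent random sign. If $g_a$ is the image of $a$, then $(g_i-g_a)_i$ works with constant $2\kappa+2\|a\|^2$.

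\subsection{Preliminary Results}
For a design $W$, let $M=-\min\{v^TWv:v\in[-1,1]^N\}$, and let $\sigma$ be a minimizer.

\begin{lemma}\label{lem:W}
Every design satisfies the following.
\begin{enumerate}
\item[a)] $\|W\|_F\le13M$; in particular $M>0$.
\item[b)] If $v\in[-1,1]^N$ and $v^TWv\le0$, then $\|Wv\|_2\le10M$.
\item[c)] For all $v\in\mathbb R^N$, $\ (\ell^Tv)^2\le5b(W)^2\big(2\|v\|_\infty^2+v^TWv/M\big)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
a) Let $\varepsilon$ be a vector of independent uniform signs and $X=\varepsilon^TW\varepsilon$. Then $\EE X=0$, $\EE X^2=2\|W\|_F^2$, and $X\ge-M$. Hence $\EE|X|\le2M$. Bonami's inequality for polynomials of degree two \cite[Chapter 9]{ODonnell} states that $\EE X^4\le81(\EE X^2)^2$. H\"older's inequality then gives $\EE|X|\ge(\EE X^2)^{1/2}/9$, and a) follows.

b) From $(\varepsilon\pm v)^TW(\varepsilon\pm v)\ge-4M$ we get $2|\varepsilon^TWv|\le4M+X$. Squaring and taking expectations gives $4\|Wv\|_2^2\le16M^2+2\|W\|_F^2$. Now use a).

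c) By homogeneity assume $\|v\|_\infty=1$. Put $q=v^TWv\ge-M$ and $t=(\max(q,0)/M)^{1/2}$. Choose the sign in $u=v\pm t\sigma$ so that the cross term of $u^TWu$ is nonpositive. Then $u^TWu\le q-t^2M\le0$, so $|\ell^Tu|\le(1+t)b(W)$. Also $|\ell^T\sigma|\le b(W)$, and hence $|\ell^Tv|\le(1+2t)b(W)$. Finally,
\[
(1+2t)^2\le5(1+t^2)\le5(2+q/M).
\]
\end{IEEEproof}

\section{Asymptotically Optimal Plug-in and Permutation Tests}\label{sec:full}
\subsection{Plug-in Tests}
\begin{theorem}\label{thm:mmd}
Let $k$ be a bounded kernel on any measurable space. Suppose that $\gamma_m\to0$ and
\[
\gamma_m\ge\sqrt{Ks}\,\big(1+\sqrt{2\log(1/\alpha)}\big).
\]
The test that accepts when $T\le\gamma_m$ has level $\alpha$. It is optimal if and only if $k$ is characteristic.
\end{theorem}
\begin{IEEEproof}
Suppose $\mu_P=\mu_Q$. Then $\EE T^2\le Ks$, and changing $z_i$ changes $T$ by at most $2\sqrt K|\ell_i|$. McDiarmid's inequality gives $\PP(T>\sqrt{Ks}+t)\le e^{-t^2/(2Ks)}$, so $\beta_m(P,Q)\ge1-\alpha$. This proves the level. It also shows that the test is inconsistent if $k$ is not characteristic. If $k$ is characteristic, Lemma~\ref{lem:T} applies.
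\end{IEEEproof}

The thresholds in \cite[Theorems 5, 6, and 9]{Zhu} meet these conditions, so those theorems are special cases.

\begin{corollary}\label{cor:space}
On any measurable space, the following are equivalent:
\begin{enumerate}
\item[a)] there is a consistent test of asymptotic level $\alpha$;
\item[b)] there is a bounded characteristic kernel;
\item[c)] there is an optimal test.
\end{enumerate}
They hold whenever $\mathcal B$ is countably generated, and in particular on every Polish space.
\end{corollary}
\begin{IEEEproof}
Only the implication from a) to b) remains. The acceptance probabilities given the data are countably many measurable functions. They are therefore measurable for the products of a sub-$\sigma$-field generated by a countable field $\{F_j\}$. If $P$ and $Q$ agree on every $F_j$, then $\beta_m(P,Q)=\beta_m(P,P)$, and consistency forces $P=Q$. Hence $k(x,y)=\sum_j2^{-j}1_{F_j}(x)1_{F_j}(y)$ is characteristic. The same formula works for any countable field generating $\mathcal B$.
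\end{IEEEproof}

\subsection{Permutation Tests}
Consider the two-sample problem. A \emph{relabeling} takes a uniformly random set of $m$ pooled observations as the second sample and the rest as the first. Let $T_1,\dots,T_{B_m}$ be the values of $T$ under $B_m$ independent relabelings. The permutation test rejects when
\[
\frac{1+\#\{j:T_j\ge T\}}{B_m+1}\le\alpha .
\]
By exchangeability it has level $\alpha$ for every kernel, bounded or not \cite{Hemerik}.

\begin{theorem}\label{thm:perm}
The permutation test is optimal if and only if $k$ is bounded, $k$ is characteristic, and $B_m\to\infty$.
\end{theorem}
\begin{IEEEproof}
Necessity is proved in Appendix~\ref{app:perm}. For sufficiency, condition on the data and let $\bar\phi$ be the pooled mean of $\phi$. The variance formula for sampling without replacement gives
\[
\EE T_1^2=\frac{s}{N-1}\sum_i\|\phi(z_i)-\bar\phi\|^2\le2Ks .
\]
Exchanging two labels changes $T_1$ by at most $2\sqrt K s$. Revealing the $m$ selected indices one at a time thus gives a Doob martingale with increments bounded by $2\sqrt Ks$. Since $s=O(1/m)$, Azuma's inequality yields $\PP(T_1\ge\epsilon)\le e^{-c_\epsilon m}$ for large $m$, uniformly in the data, with $c_\epsilon>0$.

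Acceptance with $T>\epsilon$ requires at least $r=\lfloor\alpha(B_m+1)\rfloor$ of the $T_j$ to exceed $\epsilon$. This has probability at most $2^{B_m}e^{-c_\epsilon mr}$. Because $r\to\infty$ and $B_m=O(r)$, these events are negligible. Apply Lemma~\ref{lem:T}.
\end{IEEEproof}

\section{Asymptotically Optimal Weighted Tests}\label{sec:weighted}
In this section we consider either the two-sample problem with $\rho>0$, or the one-sample problem with $0<P(F)<1$ for some $F\in\mathcal B$. Call a pair \emph{regular} if $P\ne Q$, the two measures are mutually absolutely continuous, and $D_\rho(P,Q)<\infty$. Regular pairs exist in both problems.

\subsection{General Designs}
\begin{theorem}\label{thm:design}
Let $k$ be bounded and characteristic, and let $W=W_m$ be designs. Consider a test of asymptotic level $\alpha$ that accepts when $U_W\le\tau_m$. The threshold may depend on the data and the seed, subject to $0\le\tau_m\le C\|W\|_F$ for a constant $C$.
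\begin{enumerate}
\item[a)] If $b(W_m)\not\to0$, then for \emph{every} regular pair,
\begin{equation}\label{eq:loss}
\liminf-\tfrac1m\log\beta_m(P,Q)<D_\rho(P,Q).
\end{equation}
This part needs only $\tau_m\ge0$.
\item[b)] If $k$ has bounded features, the test is optimal if and only if $b(W_m)\to0$. For any bounded characteristic kernel, $b(W_m)^2\log m\to0$ is sufficient.
\item[c)] If $k$ does not have bounded features, there are two-sample designs with $n=m$ and $b(W_m)\to0$ for which every such test has exponent zero at some regular pair. Such kernels exist, even on a countable space.
\end{enumerate}
\end{theorem}

The threshold \eqref{eq:cheb} satisfies the assumptions. Passing from scalar to vector quadratic forms by random projection, with a logarithmic loss in general, is a standard idea in Grothendieck-type inequalities \cite{Charikar,Alon}.

\begin{IEEEproof}
a) We perturb the null distribution that attains $D_\rho$, by a different amount for each observation. The perturbed law will be closer to $\PP_{P,Q}$, yet the test will accept under it with probability bounded away from zero.

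Pass to a subsequence on which $b(W)\ge b_0>0$; note that $b_0\le\|\ell\|_1\le2$. Choose $u\in[-1,1]^N$ with $u^TWu\le0$ and $\ell^Tu\ge b_0$. Let $v=\frac12(u\pm\frac{b_0}4\sigma)$, with the sign that makes the cross term nonpositive. Then
\begin{equation}\label{eq:v}
v\in[-1,1]^N,\qquad \ell^Tv\ge b_0/4,\qquad v^TWv\le-b_0^2M/64 .
\end{equation}

Fix a regular pair. Put $c=1/(1+\rho)$, $L=\log(dP/dQ)$, and $dR\propto e^{cL}dQ$. Thus $I(R,R)=D_\rho(P,Q)$, and $R=P$ in the one-sample problem. The function $L$ is $R$-integrable. For $c=1$ this follows from $D(P\|Q)<\infty$. For $c<1$ it follows because $|L|e^{cL}$ is at most a constant times $1+e^L$. Moreover $L$ is not $R$-almost surely constant. Hence $h=1\{L<RL\}-R\{L<RL\}$ satisfies
\[
|h|\le1,\qquad Rh=0,\qquad a:=-R(hL)>0 .
\]
For $0<t\le1/2$, let $\Pi_m$ be the law under which the $z_i$ are independent with distributions $dR_i=(1+tv_ih)\,dR$. Let $\Lambda=\log(d\Pi_m/d\PP_{P,Q})$.

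Up to additive constants, $\log(dR/dP)=-(1-c)L$ and $\log(dR/dQ)=cL$. In the two-sample problem $(1-c)n=cm+o(m)$. Also $D(R_i\|R)\le R(tv_ih)^2\le t^2$. Summing over the observations gives
\[
\EE_{\Pi_m}\Lambda\le mD_\rho(P,Q)-m\,tca\,\ell^Tv+Nt^2+o(m).
\]
Since $N=O(m)$, \eqref{eq:v} lets us fix $t$ and $\delta>0$ so that the right side is at most $m(D_\rho-2\delta)$ for large $m$. The summands of $\Lambda$ are independent, and they are uniformly integrable because $R/2\le R_i\le2R$. The weak law of large numbers yields
\begin{equation}\label{eq:lln}
\Pi_m\big(\Lambda\le m(D_\rho-\delta)\big)\to1 .
\end{equation}

We may center $U_W$ at $\mu_R$. Under $\Pi_m$,
\[
\phi(z_i)-\mu_R=tv_i\psi+\zeta_i,\qquad \psi=\textstyle\int h\phi\,dR,
\]
where the $\zeta_i$ are independent and centered, with $\EE\|\zeta_i\|^2\le K$. The vector $\psi=\mu_{(1+h)R}-\mu_R$ is nonzero because $k$ is characteristic. Expanding,
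\[
U_W=t^2\|\psi\|^2\,v^TWv+2t\sum_i(Wv)_i\ip{\psi}{\zeta_i}+\sum_{i,j}W_{ij}\ip{\zeta_i}{\zeta_j}.
\]
The two sums are centered and uncorrelated. By \eqref{eq:v} and Lemma~\ref{lem:W},
\begin{align*}
\EE_{\Pi_m}U_W&\le-t^2\|\psi\|^2b_0^2M/64,\\
\operatorname{Var}_{\Pi_m}U_W&\le4t^2K\|\psi\|^2\|Wv\|_2^2+2K^2\|W\|_F^2=O(M^2).
\end{align*}
Cantelli's inequality gives $\Pi_m(U_W<0)\ge p_0>0$, with $p_0$ independent of $m$. The test accepts on this event. With \eqref{eq:lln}, we obtain $\beta_m(P,Q)\ge(p_0-o(1))e^{-m(D_\rho-\delta)}$ along the subsequence.

b) Necessity follows from a). For sufficiency, fix the data and let $g$ be any random vector with $\EE g_ig_j=\ip{\xi_i}{\xi_j}$. Apply Lemma~\ref{lem:W}c) to $g$ and take expectations:
\[
T^2\le5b(W)^2\big(2\EE\|g\|_\infty^2+U_W/M\big).
\]
On acceptance, $U_W/M\le13C$ by Lemma~\ref{lem:W}a). With bounded features we can arrange $\EE\|g\|_\infty^2\le2\kappa+2K$. For any bounded kernel, a Gaussian $g$ has $\EE\|g\|_\infty^2=O(K\log N)$. Under the respective assumptions, $T\to0$ uniformly on the acceptance region, and Lemma~\ref{lem:T} applies.

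c) See Appendix~\ref{app:features}.
\end{IEEEproof}

\subsection{Incomplete U-Statistics}
Let $\eta_i=\phi(y_i)-\mu_P$ in the one-sample problem. In the two-sample problem take $n=m$ and $\eta_i=\phi(y_i)-\phi(x_i)$. A graph $G$ on $\{1,\dots,m\}$ with edge set $E\ne\varnothing$ defines
\[
U_G=\frac1{|E|}\sum_{\{i,j\}\in E}\ip{\eta_i}{\eta_j},
\]
which equals $U_W$ for a design $W$. By Chebyshev's inequality, the threshold $2K/\sqrt{\alpha|E|}$ gives level $\alpha$. Let $\mc(G)\ge1/2$ be the largest fraction of the edges that cross a bipartition of the vertices.

\begin{corollary}\label{cor:cut}
Let $k$ be any bounded characteristic kernel. Consider a test of asymptotic level $\alpha$ that accepts when $U_{G_m}\le\tau_m$, where $\tau_m\ge0$ may depend on the data.
\begin{enumerate}
\item[a)] If $\mc(G_m)\not\to1/2$, then \eqref{eq:loss} holds for every regular pair.
\item[b)] If the graphs are regular and $\tau_m\le\gamma_m$ for constants $\gamma_m\to0$, the test is optimal if and only if $\mc(G_m)\to1/2$.
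\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Put $\delta=2\mc(G)-1$ and $q(u)=|E|^{-1}\sum_{\{i,j\}\in E}u_iu_j$. As $q$ is affine in each coordinate, its minimum on $[-1,1]^m$ is attained at a sign vector $u^*$ and equals $-\delta$.

a) We may assume that $u^*$ has nonnegative mean. With $t=\delta/3$,
\[
q(u^*+t\mathbf1)\le-\delta+2t+t^2\le0 .
\]
Place $(u^*+t\mathbf 1)/(1+t)$ on $y^m$ and zero on $x^n$. This shows $b(W)\ge t/(1+t)\ge\delta/4$, and Theorem~\ref{thm:design}a) applies.

b) Let $\bar\eta$ be the mean of the $\eta_i$, so $T=\|\bar\eta\|$. Given the data, let $g$ be a centered Gaussian vector with $\EE g_ig_j=\ip{\eta_i-\bar\eta}{\eta_j-\bar\eta}$. Regularity gives $U_G=T^2+\EE q(g)$. As in \cite{Charikar}, clip each $g_i$ to $[-L,L]$. Since $\EE g_i^2\le16K$, clipping changes each $\EE g_ig_j$ by at most some $\epsilon_K(L)$, which tends to zero as $L\to\infty$. Thus acceptance implies
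\[
T^2\le\gamma_m+\delta L^2+\epsilon_K(L).
\]
If $\delta\to0$, let $m\to\infty$ and then $L\to\infty$, and apply Lemma~\ref{lem:T}. The converse is a).
\end{IEEEproof}

\begin{example}
With thresholds as in Corollary~\ref{cor:cut}, the standard designs behave as follows.
\begin{itemize}
\item The linear-time test \cite{Gretton} uses a perfect matching. Here $\mc=1$, so it is not optimal.
\item The cross-MMD test \cite{Shekhar} uses a complete bipartite graph. Again $\mc=1$, so it is not optimal, although it takes quadratic time.
\item The block test \cite{Zaremba} uses disjoint cliques of size $r$, for which $\mc=\lfloor r^2/4\rfloor/\binom r2$. It is optimal if and only if $r\to\infty$, however slowly.
\item A band design joins $i$ and $j$ when $0<|i-j|\le r$. Suppose $r\to\infty$ and $r=o(m)$. Alternating runs of length $\lfloor2r/3\rfloor$ cut a fraction $7/12-o(1)$ of the edges, so the test is not optimal. The same holds for the cyclic band.
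\end{itemize}
A block design and a cyclic band of the same degree give statistics with identical means and variances under every pair. These moments therefore cannot decide optimality.
\end{example}

\subsection{Number of Kernel Evaluations}
No design with $O(m)$ nonzero entries gives an optimal test in Theorem~\ref{thm:design}. Indeed, its support graph has an independent set containing a fixed fraction of the indices of $y^m$. The indicator $v$ of that set has $v^TWv=0$, so $b(W)$ stays bounded away from zero. For some kernels, this obstruction extends to all algorithms.

\begin{theorem}\label{thm:cost}
Consider the two-sample problem with $\rho>0$ and a bounded characteristic kernel.
\begin{enumerate}
\item[a)] For every sequence $a_m\to\infty$, some optimal level $\alpha$ test uses at most $a_mm$ kernel evaluations for all large $m$.
\item[b)] Let $k$ be the Gaussian or Laplace kernel on an infinite-dimensional separable Hilbert space. No test that accesses the data only through $O(m)$ values $k(z_i,z_j)$ is optimal, even if it selects them adaptively and at random.
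\end{enumerate}
\end{theorem}
\begin{IEEEproof}
a) Form $r=\min\{n,m,\lceil m/\sqrt{a_m}\rceil\}=o(m)$ disjoint blocks. Each contains $\lfloor n/r\rfloor$ points of $x^n$ and $\lfloor m/r\rfloor$ points of $y^m$. Let $\bar U$ be the average of their squared empirical MMDs. Computing it takes at most $N^2/r=O(m\sqrt{a_m})$ evaluations. Accept when
\[
\bar U\le\frac K\alpha\Big(\frac1{\lfloor n/r\rfloor}+\frac1{\lfloor m/r\rfloor}\Big).
\]
Markov's inequality gives level $\alpha$. Fewer than $r$ points of each sample are unused, so convexity gives $T\le\bar U^{1/2}+O(r/m)$. The threshold vanishes, and Lemma~\ref{lem:T} applies.

b) Suppose that a test of asymptotic level $\alpha$ makes at most $Cm$ queries. Fix integers $d\ge8C$ and $L\ge16(d+1)/(1-\alpha)$. Let $P=Q$ be uniform on orthonormal vectors $w_1,\dots,w_L$. A query then reveals only whether two observations are equal, and we may ignore queries with $i=j$. Let $f$ be the indicator of $\{w_1,\dots,w_{d+1}\}$.

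Call an index of $y^m$ \emph{free} if it occurs in at most $d$ queries, all answered ``different.'' At most $2Cm/d\le m/4$ indices occur in more than $d$ queries. For a fixed index $i$, one of its first $d$ queries is answered ``equal'' with probability at most $d/L$. To see this, fix the seed and all other observations. Until the first such answer, the run does not depend on $z_i$, so $z_i$ must take one of at most $d$ predetermined values.

By Markov's inequality, at least $m/2$ indices are free with probability at least $1-4d/L$. Also $\hat Pf\le1/4$ with probability tending to one. For large $m$, these two events and acceptance occur together with probability at least $(1-\alpha)/2$.

Take such a run and change the free observations one at a time. Give each a value in $\{w_1,\dots,w_{d+1}\}$ that differs from the current values of its at most $d$ query partners. No answer changes, so the test still accepts, and now $\Delta f\ge1/4$. Such a data sequence thus exists for a set of seeds of probability at least $(1-\alpha)/2$. Consequently
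\[
\PP_{P,P}(\Omega_0(m),\ \Delta f\ge1/4)\ge\tfrac12(1-\alpha)L^{-N}.
\]
The test does not control $f$, so it is not optimal by Theorem~\ref{thm:iff}.
\end{IEEEproof}

\section{Application to the Kernel Stein Discrepancy}\label{sec:ksd}
The KSD result of \cite[Theorem 7]{Zhu} assumes either dimension one or tightness of the empirical measures. Such restrictions matter for its proof, because the Gaussian KSD can fail to control weak convergence when $d\ge3$ \cite{Gorham}. Theorem~\ref{thm:iff} only needs bounded separating functions in the Stein class. The use of such functions is due to Barp, Simon-Gabriel, Girolami, and Mackey \cite{Barp}, who applied them to separation and convergence.

Let $P$ have a positive $C^1$ density $p$ on $\mathbb R^d$, with score $s_p=\nabla\log p$. Let $k_0(x,y)=e^{-\lambda\|x-y\|^2/2}$ with $\lambda>0$, and put $\mathcal A_jg=\partial_j(pg)/p$. The empirical KSD \cite{Chwialkowski,Liu} is
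\[
d_S=\sup\Big\{\sum_{j=1}^d\hat Q\mathcal A_jg_j:\ \sum_{j=1}^d\|g_j\|_{\mathcal H_{k_0}}^2\le1\Big\}.
\]

\begin{theorem}\label{thm:ksd}
Suppose that $P\|s_p\|^2<\infty$ and $\log(1+\|s_p(x)\|)=o(\|x\|^2)$ as $\|x\|\to\infty$. In every dimension, the one-sample test that accepts when
\[
d_S^2\le\frac{P\|s_p\|^2+\lambda d}{\alpha m}
\]
has level $\alpha$ and is optimal.
\end{theorem}
\begin{IEEEproof}
Functions $g\in\mathcal H_{k_0}$ and their first derivatives are bounded. Hence $pg$ and $\partial_j(pg)$ are integrable, and $P\mathcal A_jg=0$. The statistic $d_S$ is therefore the norm of an average of Stein features that are centered under $P$. The feature at $x$ has squared norm $\|s_p(x)\|^2+\lambda d$. Markov's inequality gives the level.

The functions $f_{j,a}=\mathcal A_jk_0(a,\cdot)$, $a\in\mathbb R^d$, are bounded and satisfy $|\Delta f_{j,a}|\le d_S$. So the test controls them, and it remains to show that they are separating. Suppose that $Rf_{j,a}=0$ for all $j$ and $a$. The function
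\[
a\mapsto R\,\mathcal A_j\big[e^{a^Tx}k_0(0,x)\big]
\]
is entire on $\mathbb C^d$ and vanishes on $\mathbb R^d$, so it also vanishes on $i\mathbb R^d$. For $g\in C_c^\infty$, Fourier inversion of $g/k_0(0,\cdot)$ and Fubini's theorem give $R\mathcal A_jg=0$. Mollification extends this to $g\in C_c^1$. Taking $g=h/p$ gives $\int(\partial_jh)\,p^{-1}dR=0$ for all $j$ and all $h\in C_c^\infty$. Thus $p^{-1}dR$ is a multiple of Lebesgue measure, and $R=P$.
\end{IEEEproof}

\begin{remark}
In the one-sample problem, the proof of Theorem~\ref{thm:design}a) uses the kernel only through $\psi\ne0$ and a bound on $\EE\|\zeta_i\|^2$. For the Stein features above, the first holds by separation and the second because $R_i\le2P$. Under the assumptions of Theorem~\ref{thm:ksd}, the linear-time KSD test \cite{Liu} with a nonnegative threshold therefore satisfies \eqref{eq:loss} at every regular pair.
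\end{remark}

\section{Conclusion and Discussion}\label{sec:conclusion}
Universal optimality is equivalent to control of a separating family of bounded functions. This equivalence extends the MMD theorems of \cite{Zhu} to every space on which consistent testing is possible. It also leads to exact conditions on the kernel, the number of permutations, and the weights. The optimal exponent is attainable with any superlinear number of kernel evaluations, but the arrangement of those evaluations matters as well as their number.

The results concern the first-order exponent at a fixed level, and do not compare finite-sample power. The necessity of $b(W)\to0$ is proved for nonnegative thresholds, and in the two-sample problem for comparable sample sizes. We do not know the exact condition on two-sample designs when $n/m\to\infty$.

\appendices
\section{Proof of Necessity in Theorem~\ref{thm:perm}}\label{app:perm}
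Fix $F\in\mathcal B$ and points $u\in F$ and $v\notin F$.

\subsection{Number of Permutations}
Suppose that $B_m\le B$ along a subsequence, and let $P=Q=(\delta_u+\delta_v)/2$. For large $m$, with probability at least $2^{-m-1}$, all $y_i$ equal $u$ and $\hat P(F)\in[1/3,2/3]$. Given such data, a relabeling selects only copies of $u$ with probability at least $3^{-m}$. If all relabelings do so, every $T_j$ equals $T$ and the test accepts. Hence
\[
\PP_{P,P}(\Omega_0(m),\ \Delta1_F\ge1/3)\ge2^{-m-1}3^{-Bm},
\]
and the test is not optimal by Theorem~\ref{thm:iff}.

From now on assume $B_m\to\infty$. Fix $\alpha<\alpha'<\alpha''<1$, and let $p^*=\PP(T_1\ge T\mid\text{data})$. On $\{p^*\ge\alpha'\}$, the conditional acceptance probability tends to one uniformly. To show inconsistency, it thus suffices to find $P\ne Q$ with
\begin{equation}\label{eq:pstar}
\limsup\PP_{P,Q}(p^*\ge\alpha')>0 .
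\end{equation}
We use H\'ajek's finite-population central limit theorem in the following form \cite[Theorem 1]{LiDing}. If the values $f(z_i)$ are uniformly bounded and $\min(n,m)$ times their variance diverges, then the relabeled $\Delta f$, divided by its standard deviation, is asymptotically standard normal.

\subsection{Boundedness}
Suppose that $k$ is unbounded. Start with $\pi_1=1/4$. Given $\pi_j$, choose $m_j>m_{j-1}$ with $m_j\pi_j\ge j$. Let $n_j$ and $N_j$ be the corresponding sizes, and put $\pi_{j+1}=\pi_j/(2jN_j)$. Choose $w_j$ with
\[
\|\phi(w_j)\|>4n_jm_jL_j,\qquad L_j=\max\{\|\phi(w)\|:w\in\{u,v,w_1,\dots,w_{j-1}\}\}.
\]
Let $P$ and $Q$ both put mass $\pi_j$ at $w_j$ for every $j$. The remaining mass goes to $u$ under $P$ and to $v$ under $Q$. Then $P\ne Q$.

At sample size $m_j$, with probability at least $1-1/j$, no $w_i$ with $i>j$ is observed. Let $f$ be the indicator of $\{\phi=\phi(w_j)\}$. On that event, every labeling satisfies
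\[
\big|T-\|\phi(w_j)\|\,|\Delta f|\big|\le2L_j .
\]
Distinct values of $|\Delta f|$ differ by at least $1/(n_jm_j)$. A labeling with strictly larger $|\Delta f|$ therefore has larger $T$. So $p^*$ is at least the exact permutation $p$-value of $|\Delta f|$, minus the conditional probability of a tie.

The variables $f(z_i)$ are i.i.d.\ across both samples. Hence that $p$-value exceeds $\alpha''$ with probability at least $1-\alpha''$. Since $m_j\pi_j\to\infty$, the central limit theorem above shows that the tie probability tends to zero in probability. This proves \eqref{eq:pstar}.

\subsection{Characteristic Property}
Suppose that $k$ is bounded and $\mu_P=\mu_Q$ for some $P\ne Q$. Replacing $P$ by $(P+Q)/2$, we may assume $Q\ll P$. If $\phi$ is $P$-almost surely constant, all the statistics vanish and $p^*=1$.

Otherwise, some $f\in\mathcal H_k$ of unit norm has positive variance under $P$. Its pooled variance converges in probability to a positive limit. By \eqref{eq:cs} and the central limit theorem above, there is $a>0$ such that $\PP(T_1>a\sqrt s\mid\text{data})\ge\alpha'$ with probability tending to one.

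Since $\mu_P=\mu_Q$, the central limit theorem in $\mathcal H_k$ shows that $T/\sqrt s$ converges in law to the norm of a centered Gaussian vector. In a separable Hilbert space, such a vector lies in every open ball about the origin with positive probability. Thus $\liminf\PP_{P,Q}(T<a\sqrt s)>0$, and \eqref{eq:pstar} follows.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:design}c)}\label{app:features}
Let $\mathcal K_r$ be the convex hull of $\{vv^T:v\in[-1,1]^r\}$. It is compact and contains $0$. A matrix $\Gamma$ belongs to $L\mathcal K_r$ if and only if $\Gamma=\EE gg^T$ for some $g$ with $\EE\|g\|_\infty^2\le L$. For the ``if'' part, write $gg^T=\|g\|_\infty^2vv^T$ with $v\in[-1,1]^r$.

\subsection{Construction of the Designs}
Fix $w_0\in\mathcal X$. If $k$ does not have bounded features, neither does
\[
k'(w,w')=\ip{\phi(w)-\phi(w_0)}{\phi(w')-\phi(w_0)} .
\]
So for each integer $L\ge1$, some Gram matrix $\Gamma$ of $k'$ lies outside $L\mathcal K_r$. By convex separation, there is a symmetric $A_0$ with
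\[
\operatorname{tr}(A_0\Gamma)<L\min_{v\in[-1,1]^r}v^TA_0v .
\]
The minimum is negative, since otherwise $A_0$ is positive semidefinite and $\operatorname{tr}(A_0\Gamma)\ge0$. Scale $A_0$ so that the minimum is $-1$.

Now repeat each point $J$ times, replace $A_0$ by $A_0\otimes J^{-2}\mathbf1\mathbf1^T$, and delete the diagonal. The deletion changes both the trace and the minimum by $O(1/J)$. For large $J$, after renaming, we obtain points $w_1,\dots,w_r$ and a matrix $A_0$ with zero diagonal such that
\[
v^TA_0v\ge-2\ \text{ on }[-1,1]^r,\qquad \sum_{i,j}(A_0)_{ij}k'(w_i,w_j)<-L .
\]

Choose $P\ne Q$ supported on $w_0$ and the countably many points obtained for all $L$, with positive weights whose ratios are bounded above and below. This pair is regular. Let $L=L_m\to\infty$ so slowly that $r=o(m)$ and the event
\[
E_m=\{x_i=w_0,\ y_i=w_i\text{ for all }i\le r\}
\]
has probability $e^{-o(m)}$. Define the design by
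\[
U_W=\sum_{i,j}A_{ij}\ip{\eta_i}{\eta_j},\qquad A=A_0\oplus\frac{\sqrt L}{(m-r)^2}\big(\mathbf1\mathbf1^T-\mathrm{Id}_{m-r}\big).
\]

For $v\in[-1,1]^{2m}$, let $u\in[-2,2]^m$ be its $y$-part minus its $x$-part. Let $\bar u$ be the mean of the last $m-r$ coordinates of $u$. Then
\[
v^TWv=u^TAu\ge-8+\sqrt L\Big(\bar u^2-\frac4{m-r}\Big),\qquad |\ell^Tv|\le|\bar u|+\frac{2r}m .
\]
Hence $b(W_m)\to0$. On $E_m$, however, $U_W<-L+4K\sqrt L<0$ for large $m$, so the test accepts. Thus $\beta_m(P,Q)\ge e^{-o(m)}$.

\subsection{A Kernel without Bounded Features}
Let $\mathcal X$ be the disjoint union of finite $1/2$-nets $\mathcal N_d$ of the unit spheres of $\mathbb R^d$, $d\ge1$. Suppose that $\EE g_wg_{w'}=w^Tw'$ on $\mathcal N_d$. The net spans $\mathbb R^d$, so $g_w=G^Tw$ for a random vector $G$ with $\EE GG^T=\mathrm{Id}_d$. Then $\|g\|_\infty\ge\|G\|_2/2$, and $\EE\|g\|_\infty^2\ge d/4$.

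The matrix $(w^Tw')$ thus lies outside the closed set $(d/5)\mathcal K_{|\mathcal N_d|}$. So does the matrix
\[
k(w,w')=w^Tw'+\epsilon_d1\{w=w'\}
\]
for a sufficiently small $\epsilon_d\in(0,1)$. Set $k=0$ between different nets. This kernel is bounded and does not have bounded features. It is characteristic because each of its finite blocks is strictly positive definite.\hfill$\blacksquare$

\end{document}
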